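# Chow and Granger Causality Tests with Proportionally Many Lags

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the null distributions of the Chow test and the Granger causality test in an infinite-order vector autoregression when the fitted lag order $p$ is proportional to the sample size $n$. Every limiting ratio that leaves a positive fraction of degrees of freedom is allowed, and the innovations may be conditionally heteroskedastic. The likelihood ratio statistic is asymptotically normal. Its centering is free of nuisance parameters, but in general it is not the centering of classical regression theory: for small positive ratios the usual Chow $F$ test has size tending to zero. Its variance depends on the process only through the long-run variance of the squared innovations. These results yield asymptotically exact tests. The main tool is a pointwise Fourier bound on the inverse of a random Toeplitz least squares system.

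## 1. Introduction

This paper obtains asymptotically exact tests of proportionally many restrictions in autoregressions and autoregressive distributed lag models. All the regressors are lags, so each innovation feeds back into a positive fraction of the rows of the design matrix.

The standard theory of long autoregressions takes $p^3/n\to0$ or a stronger condition; see Berk (1974), Lewis and Reinsel (1985) and Gonçalves and Kilian (2007). The closest work is Gupta and Seo (2023), who study Chow and exclusion tests with a growing number of restrictions. They correct the scale of the Wald statistic for fourth-order serial dependence, which they call the high-order long-run variance, and they document a large bias in its usual centering. Their feasible test requires $p^4/n\to0$, and they explicitly set aside the proportional regime. Gupta and Seo (2025) develop optimal break tests for growing-dimensional models.

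For independent data the proportional regime is treated by Calhoun (2011), Anatolyev (2012) and Anatolyev and Sølvsten (2023). Their arguments condition on the regressors, which is impossible here. Mikusheva and Sølvsten (2023) allow proportionally many weakly exogenous regressors. Their inference concerns one contrast, with short-lived feedback added to a strictly exogenous design of full rank. Bykhovskaya and Gorin (2022) treat many series and few lags. For many lags, Broersen and Wensink (1993) give empirical formulas for the residual variance. We know of no distribution theory in that case.

The obstacle is that the design matrix is Toeplitz, so that its order $n^2$ entries contain only $O(n)$ random variables. Onatski and Kargin (2024) show that the smallest eigenvalue of its normalized Gram matrix tends to zero, however small the positive limit of $p/n$ is.

We prove that the likelihood ratio statistic is nevertheless asymptotically normal around the mean that it would have for Gaussian white noise. The unknown dynamics drop out. The law of the innovations enters through one fixed-dimensional matrix, which can be estimated.

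Our proof adapts a strategy from stochastic homogenization, which combines the hole-filling argument of Widman (1971) with Gaussian concentration; see Gloria, Neukamm and Otto (2021) and Bella and Kniely (2022). We also use the displacement structure of Toeplitz systems (Kailath, Kung and Morf, 1979) and a net argument in the manner of Rudelson and Vershynin (2009). The passage to non-Gaussian data uses interpolation and cumulant expansions, as in Erdős, Krüger and Schröder (2019) and Brailovskaya and van Handel (2024).

Section 2 sets out the model. Section 3 gives the limit theory and Section 4 the feasible test. Appendix A proves the theorems from one matrix estimate, which is established in Appendix B.

## 2. Chow and Exclusion Tests in Long Autoregressions

We observe $z_{1-p},\dots,z_n\in\mathbb R^d$, with $d$ fixed. The dependent variable $y_t$ is the first coordinate of $z_t$. The letters $C$ and $c$ denote positive constants that do not depend on $n$.

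**Assumption 1.** The process $\varepsilon_t\in\mathbb R^d$ is a time-invariant measurable function of $(\nu_t,\nu_{t-1},\dots)$, where the $\nu_t$ are iid. It has mean zero, moments of all orders, and $E\varepsilon_t\varepsilon_s'=1\{t=s\}I_d$. Moreover
$$E\|\varepsilon_t-E(\varepsilon_t\mid\nu_t,\dots,\nu_{t-\ell})\|^2\le Ce^{-c\ell},$$
and the matrix $\Omega$ with entries $\Omega_{ab}=\sum_{l\in\mathbb Z}\operatorname{cov}(\varepsilon_{a0}^2,\varepsilon_{bl}^2)$ is positive definite.

No martingale difference property or density is required. The bounded ARCH errors simulated by Gupta and Seo (2023) are an example.

**Assumption 2.** $z_t=Ez_t+\Psi(L)\varepsilon_t$, where $\Psi(L)=\sum_{j\ge0}\Psi_jL^j$ has an inverse $\Phi(L)=\sum_{j\ge0}\Phi_jL^j$ and $\sum_jj^2(\|\Psi_j\|+\|\Phi_j\|)<\infty$. The matrix $\Psi_0$ is lower triangular with positive diagonal.

The last condition is a normalization. It makes $\sigma^2=(\Psi_0)_{11}^2$ the one-step prediction error variance of $y_t$.

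For an interval $I$, let $S(I,d')$ be the residual sum of squares from regressing $y_t$, $t\in I$, on a constant and $p$ lags of the first $d'$ variables. We consider two tests.

* **Chow test** at a known fraction $\gamma\in(0,1)$. With $n_1=[\gamma n]$, put $S_0=S([1,n],d)$ and $S_1=S([1,n_1],d)+S((n_1,n],d)$. The null is that Assumption 2 holds throughout the sample.
* **Exclusion test**, for $d_0\in\{0,1\}$ with $d_0<d$. Put $S_0=S([1,n],d_0)$ and $S_1=S([1,n],d)$. The null is that the best linear predictor of $y_t$ from the past of $z_t$ uses only the first $d_0$ variables. This is Granger non-causality when $d_0=1$ and linear unpredictability when $d_0=0$.

Let $q_n$ be the number of restrictions. The homoskedastic Wald statistic $W_n=n(S_0-S_1)/S_1$ and the usual statistic $F_n$ are increasing functions of
$$LR_n=n\log(S_0/S_1).$$

**Assumption 3.** $p/n\to\rho>0$, with $d\rho<\min(\gamma,1-\gamma)$ for the Chow test and $d\rho<1$ for the exclusion test.

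Above these bounds, one of the regressions has more regressors than observations.

## 3. Asymptotic Distribution of $LR_n$

### 3.1. Asymptotic Null Distribution

Let $LR_n^\circ$ be the statistic computed from iid $N(0,I_d)$ data $g_{1-p},\dots,g_n$. Define $\mu_n=E\,LR_n^\circ$, $\tau_n^2=\operatorname{var}LR_n^\circ$ and the $d\times d$ matrix
$$(\Upsilon_n)_{ab}=\frac14\sum_k\operatorname{cov}(LR_n^\circ,g_{ak}^2)\operatorname{cov}(LR_n^\circ,g_{bk}^2).$$
These depend only on $n$, $p$, $d$ and the choice of test. They can be computed to any accuracy by simulation. Put
$$\sigma_n^2(\Omega)=\tau_n^2+\operatorname{tr}\{(\Omega-2I_d)\Upsilon_n\}.$$
Bessel's inequality gives $2\operatorname{tr}\Upsilon_n\le\tau_n^2$. Hence $\sigma_n^2(\Omega)/\tau_n^2$ is bounded away from zero and infinity.

**Theorem 3.1.** *Let Assumptions 1–3 and the null hold. For either test, $\tau_n^2=n^{1+o(1)}$ and*
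$$\frac{LR_n-\mu_n}{\sigma_n(\Omega)}\overset d\to N(0,1).$$

### 3.2. Failure of the Classical Centering

With exogenous regressors, $S([1,n],d)/(n\sigma^2)$ would tend to $1-d\rho$. Feedback changes this.

**Theorem 3.2.** *Let Assumptions 1 and 2 hold and let $p/n\to\rho\in(0,1/(4d)]$. For a constant $C_d$ depending only on $d$,*
$$\left|\frac{S([1,n],d)}{n\sigma^2}-\Big(1-d\rho+\frac{\rho^2}2\Big)\right|\le C_d\rho^3+o_p(1).$$

For $d=1$, the empirical rule of Broersen and Wensink (1993) amounts to $\{(1-\rho)/(1+\rho)\}^{1/2}$. Theorem 3.2 confirms it to second order.

**Corollary 3.1.** *Let the conditions of Theorem 3.1 hold, with $\rho$ sufficiently small. The Chow statistic satisfies*
$$F_n=1-\frac{\rho}{2d}\Big(\frac1{\gamma(1-\gamma)}-1\Big)+O(\rho^2)+o_p(1),$$
*and the exclusion statistic with $d_0=0$ satisfies $F_n=1-\rho/(2d)+O(\rho^2)+o_p(1)$. Both classical $F$ tests have null rejection probability tending to zero. For $d=1$, the chi-square Chow test based on $W_n$ has null rejection probability tending to one if $\gamma=1/2$, and to zero if $\gamma=1/5$.*

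## 4. Robust Testing

### 4.1. Test Statistic

Let $k_n=[n^{1/5}]$. Fit a VAR($k_n$) with intercept, and let $\hat\varepsilon_t$ be its residuals, standardized by the Cholesky factor of their covariance matrix. Let $\hat\Omega$ be the Bartlett long-run variance estimate for $(\hat\varepsilon_{1t}^2,\dots,\hat\varepsilon_{dt}^2)'$ with bandwidth $k_n$. We reject when
$$\mathcal T_n=(LR_n-\mu_n)/\sigma_n(\hat\Omega)$$
exceeds a standard normal critical value.

**Theorem 4.1.** *Under the conditions of Theorem 3.1, $\mathcal T_n\overset d\to N(0,1)$.*

### 4.2. Local Alternatives

Let $\sigma_0^2$ be the error variance of the best linear predictor of $y_t$ from the past of the first $d_0$ variables. When $d_0=1$, $\log(\sigma_0^2/\sigma^2)$ is the causality measure of Geweke (1982).

**Theorem 4.2.** *Consider the exclusion test under Assumption 3, and let the law of the data depend on $n$. Suppose that Assumptions 1 and 2 hold with uniform constants for $z_t$ and, if $d_0=1$, also for $y_t$ with its own univariate innovations. Then for every $\delta>0$,*
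$$LR_n=\mu_n+n\log(\sigma_0^2/\sigma^2)+O_p(n^{1/2+\delta}).$$
*In particular, the power tends to one if $\log(\sigma_0^2/\sigma^2)\ge n^{-1/2+\delta}$ for some $\delta>0$.*

Up to $n^\delta$, this is the squared order $\sqrt p/n$ of the local alternatives in Gupta and Seo (2023).

### 4.3. Discussion

The matrix $\Omega$ plays the part of a high-order long-run variance in this regime. We do not prove that $\mu_n/n$, $\tau_n^2/n$ or $\Upsilon_n/n$ converge, and the test does not need them to. The results concern designs made of lags, so they do not cover sieve regressors. We also make no claim about the power of the Chow test.

## Appendix A. Proofs of Theorems

### A.1. Notation and the main estimate

An event has *overwhelming probability* if it fails with probability $O(n^{-D})$ for every $D$. Write $Y\prec a_n$, or $Y=O_\prec(a_n)$, if for every $\delta>0$ we have $|Y|\le n^\delta a_n$ with overwhelming probability, uniformly in all parameters.

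Such bounds survive maxima over polynomially many parameters. By a grid argument they also survive suprema over frequencies. The ridge $\lambda=n^{-10}$ introduced below makes our functions of $x$, and their derivatives, bounded by powers of $n(1+\|x\|)$. Bounds in the sense of $\prec$ therefore pass to moments.

For a sequence $w$, put $\hat w(\theta)=\sum_jw_je^{ij\theta}$ and $(Lw)_j=w_{j-1}$. Integrals use normalized measure on the circle, and $|\theta|$ is the distance to $2\pi\mathbb Z$. Inner products are conjugate-linear in the first argument.

Let $x=(x_\alpha)$ be a possibly complex array indexed by $\alpha=(a,k)$, with $1\le a\le d$ and $|k|\le4n$. Extend it by zero and define
$$(Xb)_t=n^{-1/2}\sum_{a,j}x_{a,t-j}b_{a,j},\qquad \xi=n^{-1/2}\hat x,\qquad \mathcal K=\begin{pmatrix}1&X\\X^*&-\lambda\end{pmatrix}.$$
The operator $\mathcal K$ acts on $\ell^2(\{0,\dots,d\}\times\mathbb Z)$ and commutes with $L$. We call the indices in component $0$ rows, and the others columns.

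A *design* is a pair of integer intervals $I,J\subset[-(2-\eta)n,(2-\eta)n]$ with $|J|\ge\eta n$ and $|I|\ge d|J|+\eta n$, for some fixed $\eta>0$. Put $n_0=[\eta n/(8d)]$. Shortening $I$ and lengthening $J$ by $n_0$ at both ends gives another design $(I^-,J^+)$.

Let $P$ be the projection onto $\Lambda=(\{0\}\times I)\cup(\{1,\dots,d\}\times J)$, and let $X_\Lambda$ be the corresponding block of $X$. Put $G=(X_\Lambda^*X_\Lambda+\lambda)^{-1}$. The inverse of $P\mathcal KP$ on $\Lambda$ is
$$R=\begin{pmatrix}1-X_\Lambda GX_\Lambda^*&X_\Lambda G\\GX_\Lambda^*&-G\end{pmatrix},\qquad \|R\|\le C(1+\|G\|).$$
Extend $G$ and $R$ by zero, and set
$$U=R+(1-R\mathcal K)P^\perp,\qquad \mathcal S=(P^\perp\mathcal K-P)U.$$
Then $\mathcal S$ is Hermitian, $P\mathcal SP=-R$, and for every $w$,
$$U(P\mathcal Kw+P^\perp w)=w,\qquad \mathcal S(P\mathcal Kw+P^\perp w)=P^\perp\mathcal Kw-Pw.\tag{A.1}$$

Let $E_\alpha^+$ apply $L^k$ to component $a$ and place the result in component $0$. Let $E_\alpha^-$ be its adjoint, and $E_\alpha=E_\alpha^++E_\alpha^-$. Differentiating in the real part of $x_\alpha$ gives
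$$\partial_\alpha R=-n^{-1/2}RE_\alpha R,\quad \partial_\alpha U=-n^{-1/2}RE_\alpha U,\quad \partial_\alpha\mathcal S=n^{-1/2}U^*E_\alpha U.\tag{A.2}$$
The same rules hold for $\partial/\partial x_\alpha$ and $\partial/\partial\bar x_\alpha$, with $E_\alpha^+$ and $E_\alpha^-$ respectively.

A *chain of length* $r\ge1$ is an entry of $U^*E_{\alpha_1}R\cdots RE_{\alpha_r}U$. A chain of length zero is an entry of $\mathcal S$. Only entries with both positions in $[-2n,2n]$ are considered.

Let $v_\theta^a$ have entries $e^{-ij\theta}$ in component $a$ and zeros elsewhere. The kernel $B(\theta,\theta')$ of a finite matrix $B$ has entries $\langle v_\theta^a,Bv_{\theta'}^b\rangle$, so that $\widehat{Bw}(\theta)=\int B(\theta,\theta')\hat w(\theta')$.

Let $g$ and $g^{\mathbb C}$ be standard real and complex Gaussian arrays, independent of each other and of $\varepsilon$. Put $\ell=\lceil\log^2n\rceil$ and $\tilde\varepsilon_k=E(\varepsilon_k\mid\nu_k,\dots,\nu_{k-\ell})$. Then $\tilde\varepsilon$ is $\ell$-dependent and $\varepsilon_k-\tilde\varepsilon_k\prec n^{-D}$ for every $D$, so we may exchange the two. We use the families
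$$g^t=\sqrt{1-t}\,g+\sqrt t\,g^{\mathbb C},\qquad x^t=\sqrt{1-t}\,g+\sqrt t\,\tilde\varepsilon,\qquad 0\le t\le1.$$

**Proposition A.1.** *For every design, the following hold uniformly over $x=g^t$ and $x=x^t$.*

1. $\|\mathcal K\|+\|G\|\prec1$.
2. *$\|R(\theta,\theta')\|\prec \mathsf k(\theta-\theta')$ simultaneously for all $\theta,\theta'$, where $\mathsf k(\theta)=\min(n,|\theta|^{-1})$.*
3. *Every chain is within $O_\prec(n^{-1/2})$ of its expectation under $g^{\mathbb C}$.*
4. *For a deterministic real unit vector $w$, the diagonal entries of $\sum_\alpha w_\alpha U^*E_\alpha U$ with positions in $[-2n,2n]$ are $O_\prec(n^{-1/2})$.*

We have $\int \mathsf k\le C\log n$ and $\mathsf k*\mathsf k\le C\,\mathsf k\log n$. Parts 1 and 2 therefore imply, for products of bounded length,
$$\|(RE\cdots ER)(\theta,\theta')\|\prec \mathsf k(\theta-\theta'),\qquad \sup|\hat w|\prec1\ \text{ for }w=Ue_j\text{ or }RE\cdots REUe_j.\tag{A.3}$$

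The law of $g^{\mathbb C}$ is invariant under $x_{a,k}\mapsto e^{i(\phi_a+k\psi)}x_{a,k}$. This map conjugates $\mathcal K,R,U,\mathcal S$ by the diagonal matrix with entry $e^{it\psi}$ at row $t$ and $e^{i(j\psi-\phi_a)}$ at column $(a,j)$. Consequently:

> (A.4) Under $g^{\mathbb C}$, the matrix $E\mathcal S$ is diagonal. A diagonal chain has mean zero if its length is odd, or if its length is two and $\alpha_1\ne\alpha_2$.

We also need an expansion along $x^t$. Call $x'$ a *$k$-neighbour* of $x^t$ if $x'-x^t$ is supported at times within $5\ell$ of $k$ and has entries bounded by $\max|\tilde\varepsilon_\alpha|$. Let $[h]_{r,k}$ be the supremum of $|\partial_{\alpha_1}\cdots\partial_{\alpha_r}h|$ over these neighbours and over indices at these times. Let $\kappa$ denote joint cumulants of $\tilde\varepsilon$.

**Lemma A.1.** *Let $h$ have polynomially bounded derivatives, and let $r\in\{3,5\}$. For all $\delta,D>0$,*
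$$\frac d{dt}Eh(x^t)=\sum_{3\le j<r}\frac{t^{j/2-1}}{2(j-1)!}\sum_{\alpha_1,\dots,\alpha_j}\kappa(\alpha_1,\dots,\alpha_j)E\partial_{\alpha_1}\cdots\partial_{\alpha_j}h+O\Big(n^\delta\sum_kE[h]_{r,k}+n^{-D}\Big).$$

*Proof.* Let $Y$ be a polynomial in the coordinates of $\tilde\varepsilon$ near time $k$. We claim that $E\,Yf(\tilde\varepsilon)=\sum_{|\beta|\le q}c_\beta E\partial^\beta f$, with multi-indices $\beta$ and coefficients not depending on $f$, plus a remainder involving local derivatives of order $q+1$.

Let $f^\circ$ be $f$ with all coordinates within $\ell$ of those in $Y$ set to zero. Then $E(Y-EY)f^\circ=0$. Expanding $f^\circ$ about $\tilde\varepsilon$ gives
$$EYf=EY\,Ef-\sum_{1\le|\beta|\le q}\frac1{\beta!}E\{(Y-EY)(-\tilde\varepsilon)^\beta\partial^\beta f\}$$
up to a Taylor remainder. The claim follows by induction on $q$.

The remainder vanishes for polynomials $f$ of degree at most $q$. For $Y=\tilde\varepsilon_\alpha$, the moment-cumulant formula therefore identifies $c_\beta=\kappa(\alpha,\beta)/\beta!$. Apply this with $q=r-2$, conditionally on $g$, in
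$$\frac d{dt}Eh=\frac12\sum_\alpha E\Big(\frac{\tilde\varepsilon_\alpha}{\sqrt t}-\frac{g_\alpha}{\sqrt{1-t}}\Big)\partial_\alpha h.$$
Gaussian integration by parts cancels the second-order terms up to $O(n^{-D})$. The polynomial factors in the remainders are $O_\prec(1)$. ∎

### A.2. Reduction to white noise

Let $o$ be the column $(1,0)$. For a regression with sample $I$ and $d'$ variables, define
$$s(x)=\lambda+\min_b\{\|(X(e_o-b))_I\|^2+\lambda\|b\|^2\},$$
where $b$ is supported on $\{1,\dots,d'\}\times[1,p]$. For $d'\ge1$ we have $s=-\mathcal S_{oo}$, for the design $(I,[1,p])$ in $d'$ series. The column part of $Ue_o$ is the optimal $e_o-b$. Its row part is $-n^{-1/2}$ times the residual vector.

**Lemma A.2.** *Under Assumptions 1–3, $s+1/s\prec1$ and $S(I,d)=\sigma^2ns(\tilde\varepsilon)+O_\prec(n^{1/3})$. If $z_t=\varepsilon_t$, the error is $O_\prec(1)$.*

*Proof.* We may take $Ez_t=0$ and $\sigma=1$. Put $k=[n^{1/3}]$. For a row polynomial $a$ and a constant $a_*$, let
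$$T_z(a,a_*)=n^{-1/2}\|(a_*+a(L)z_t)_{t\in I}\|,$$
and define $T_\varepsilon$ likewise. Simultaneously for all $a_*$ and all $a$ of degree at most $p+k$,
$$\|a\|+|a_*|\prec T_\varepsilon(a,a_*).\tag{A.5}$$
Indeed, differencing at lag $n_0$ removes $a_*$. Part 1 of Proposition A.1, for $(I^-,[0,p+k]^+)$, then gives $\|(1-L^{n_0})a\|\prec T_\varepsilon$. Also $\|a\|\le C\|(1-L^{n_0})a\|$, because $a$ has degree $O(n_0)$. The bound on $a_*$ follows from $\|X\|\prec1$.

By (A.5), $1/s\prec1$ and the ridge is negligible, while $s\prec1$ is clear. The vector of ones has squared distance at least $n^{1-\delta}$ from the span of the lags. By (A.3) at frequency zero, the sum of the residuals is $O_\prec(\sqrt n)$. Adding an intercept therefore lowers the residual sum of squares by $O_\prec(1)$. This proves the last claim.

Let $\Psi^{(k)}$ and $\Phi^{(k)}$ be the truncations at lag $k$. By Assumption 2, stationarity and Minkowski's inequality,
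$$|T_z(a,a_*)-T_\varepsilon(a\Psi^{(k)},a_*)|+|T_z(a\Phi^{(k)},a_*)-T_\varepsilon(a,a_*)|\prec k^{-2}\|a\|.$$
Both multiplications preserve the constraint $a(0)=(1,0,\dots,0)$, and $\|a\Psi^{(k)}\|\ge c\|a\|$. Together with (A.5), this places $S(I,d)$ between the residual sums of squares of $\varepsilon$ with $p+k$ and $p-k$ lags, up to $O_\prec(nk^{-2})$.

These two sums differ by $O_\prec(k)$. To see this, note that every coefficient in the longer regression is an off-diagonal entry of $\mathcal S$, and so is $O_\prec(n^{-1/2})$. Delete its last $2k$ lags. By orthogonality of the residuals, the sum of squares rises by at most $n\|X\|^2O_\prec(k/n)$. ∎

Under the null with $d_0=1$, the first rows of $\Phi$ and $\Psi$ vanish off the diagonal. The lemma then applies to $y_t$ alone, with innovation $\varepsilon_{1t}$. For $d_0=0$ its conclusion is immediate.

Let $s_0$ and $s_1$ correspond to $S_0$ and $S_1$, so that $s_1$ is a sum of two terms in the Chow test. Then
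$$LR_n=\sqrt nZ(\tilde\varepsilon)+O_\prec(n^{1/3}),\qquad Z=\sqrt n\log(s_0/s_1).\tag{A.6}$$

### A.3. Derivatives and variance of $Z$

Put $H_\alpha=E\partial_\alpha^2Z(g)=\operatorname{cov}(Z(g),g_\alpha^2)$ and $V=\operatorname{var}Z(g)$.

**Lemma A.3.** *Uniformly over $x^t$ and deterministic unit vectors $w$,*
$$w'\nabla Z\prec n^{-1/2},\qquad \|\nabla^2Z\|\prec n^{-1/2},\qquad \partial_\alpha\partial_\beta Z=1\{\alpha=\beta\}H_\alpha+O_\prec(n^{-1}).$$
*Third and fourth derivatives of $Z$ are $O_\prec(n^{-3/2})$. At all neighbours of $x^t$, derivatives of order $r\le5$ are $O_\prec(n^{-\max(1,r-1)/2})$. Finally, $\sum_k(H_{a,k+1}-H_{a,k})^2\prec n^{-1}$.*

*Proof.* Part 1 of Proposition A.1, with $J=[0,p]$, gives $1/s\prec1$ along $x^t$. By (A.2), a derivative of $s$ of order $r$ is $n^{-r/2}$ times a signed sum of diagonal chains of length $r$. Proposition A.1 and (A.4) now give the following facts.

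* $s=\bar s+O_\prec(n^{-1/2})$, with $\bar s$ deterministic, and $w'\nabla s\prec n^{-1}$.
* Derivatives of order $r$ are $O_\prec(n^{-r/2})$, with an extra factor $n^{-1/2}$ when $r$ is odd.
* The Hessian is entrywise within $O_\prec(n^{-3/2})$ of a deterministic diagonal matrix.

With $u=Ue_o$, (A.3) gives $\|\sum w_\alpha E_\alpha u\|\prec1$ for all unit $w$ simultaneously. Hence $\|\nabla^2s\|\prec n^{-1}$. The bounds at $x^t$ follow by the chain rule.

At a neighbour, $\mathcal K$ changes by $O_\prec(n^{-1/2})$. Thus $\|R\|$, $\|U\|$ and $1/s$ remain $O_\prec(1)$, and $r$th derivatives of $Z$ are $O_\prec(n^{-(r-1)/2})$. For $r=1$, combine the bound at $x^t$ with the bound for $r=2$.

For the last claim, $\partial_{a,k}^2s=2n^{-1}\langle u,E_{a,k}RE_{a,k}u\rangle$. The Fourier transform in $k$ of this inner product, at frequency $\phi$, is a sum of four integrals. Each is bounded by $\int|\hat u(\theta)|\,\|R(\theta,\theta')\|\,|\hat u(\theta')|$, with $\theta'=\theta\pm\phi$ or $\theta'=-\theta\pm\phi$. The transform is therefore $O_\prec(\mathsf k(\phi))$. Multiplying by $1-e^{i\phi}$ and using Parseval's identity gives
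$$\sum_k(\partial_{a,k+1}^2s-\partial_{a,k}^2s)^2\prec n^{-2},$$
which suffices. When $d'=0$, $s$ is a constant plus a normalized sum of squares, and all these bounds are immediate. ∎

**Lemma A.4.** $V=n^{o(1)}$.

*Proof.* The Poincaré inequality gives $V\prec1$. The Hermite expansion gives
$$V\ge\frac12\sum_\alpha H_\alpha^2+\sum(E\partial_{\alpha_1}\cdots\partial_{\alpha_4}Z)^2,\tag{A.7}$$
where the second sum is over sets of four distinct indices. Fix a small $\delta>0$ and put $m=[n^{1-\delta}]$. We evaluate these derivatives at times in $(n-m,n]$.

Consider a regression with $d'\ge1$ whose sample ends at $n$. By Proposition A.1, $Ue_o$ is entrywise within $O_\prec(n^{-1/2})$ of $e_o$. Likewise $R$ is entrywise that close to a deterministic diagonal matrix, with entries $D_t$ at rows and $-D_{a,j}$ at columns.

These entries are $n^{o(1)}$ for $t>n-m$. For columns, use $G_{ii}\ge(\|X\|^2+\lambda)^{-1}$. For rows, $R_{tt}^{-1}\le1+\|X\|^2\|G'\|$, where $G'$ belongs to the design without the last $m$ rows. Moreover,
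$$D_{1,j}=1/\bar s+O_\prec(n^{-\delta/2}),\qquad 1\le j\le m.\tag{A.8}$$
To see this, apply (A.1) to $w=L^jUe_o$. Since $\mathcal KUe_o=P^\perp\mathcal Se_o$, the vector $P\mathcal Kw+P^\perp w$ equals $-se_{(1,j)}$ plus $O(m)$ entries of size $O_\prec(n^{-1/2})$. Now take coordinate $(1,j)$, at which $w$ equals one.

For a time $k>n-m$, the compression of $E_{a,k}$ to $\Lambda\cup\{o\}$ links row $t\in[k,n]$ with column $(a,t-k)$. It involves only the last $m$ rows and the lags below $m$. On these coordinates, each $Re_i$ is within $O_\prec(n^{-\delta/2})$ in norm of its diagonal approximation. In a chain we may therefore replace $Ue_o$ by $e_o$ and, successively, each $R$ by its diagonal approximation.

What remains is a sum over walks from $o$ back to $o$ through $\Lambda$. Take $t>n-m/3$ and $1\le j\ne l\le m/3$. Let $\partial^4$ refer to the indices $(1,t),(1,t-l),(a,t-j),(a,t-l-j)$. Enumerating the walks gives, up to $O_\prec(n^{-\delta/2})$,
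$$n\,\partial_{1,k}^2s=2D_k,\qquad n^2\partial^4s=-2D_t\big(D_{t-l}D_{a,j}+1\{a=1\}D_{t-j}D_{1,l}\big).$$
Because the indices are distinct, $\partial^4\log s=\partial^4s/s+O_\prec(n^{-3})$.

For the exclusion test take $a=d_0+1$. Then $\partial^4s_0=0$, so $|E\partial^4Z|\ge n^{-3/2-o(1)}$ for at least $cm^3$ sets of indices. By (A.7), $V\ge n^{-3\delta-o(1)}$.

For the Chow test take $a=1$, and write $\bar s_1=\bar s'+\bar s''$ for the two subsamples in time order. Let $A_k=D_k/\bar s_0$ for the pooled regression, and $B_k=D_k/\bar s_1$ for the second subsample. By (A.8), up to $O_\prec(n^{-\delta/2})$,
$$\sqrt nH_{1,k}=2(A_k-B_k),$$
$$-\tfrac12n^{3/2}E\partial^4Z=A_t(A_{t-l}+A_{t-j})-(1+\bar s'/\bar s'')B_t(B_{t-l}+B_{t-j}).$$
If $|A_k-B_k|>n^{-\delta/4}$ for at least $m/100$ times $k\in(n-m,n]$, the first sum in (A.7) is at least $cn^{-3\delta/2}$. Otherwise $cm^3$ triples $(t,t-j,t-l)$ avoid these times. For those triples the last display has modulus at least $n^{-o(1)}$.

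In both cases $V\ge n^{-3\delta-o(1)}$, and $\delta$ is arbitrary. ∎

### A.4. Proofs for Section 3

*Proof of Theorem 3.1.* Theorem 2.2 of Chatterjee (2009) bounds the total variation distance between $Z(g)$ and the normal law with the same mean and variance by
$$2\sqrt5\,(E\|\nabla Z\|^4)^{1/4}(E\|\nabla^2Z\|^4)^{1/4}/V.$$
By Lemmas A.3 and A.4 this tends to zero.

Fix $\vartheta\in\mathbb R$. Apply Lemma A.1 with $r=5$ to $h=\exp\{i\vartheta(Z-EZ(g))/\sqrt V\}$. At each order only $O_\prec(n)$ cumulants are nonzero. By Lemma A.3, $[h]_{5,k}\prec n^{-3/2}$, so the remainder is $O_\prec(n^{-1/2})$.

Up to $O_\prec(n^{-3/2})$, a third derivative of $h$ consists of the terms $-\vartheta^2V^{-1}h\,1\{\alpha_1=\alpha_2\}H_{\alpha_1}\partial_{\alpha_3}Z$ and their permutations. Summing against the cumulants gives a multiple of $h\,w'\nabla Z$, where
$$w_\beta=\sum_\alpha\kappa(\alpha,\alpha,\beta)H_\alpha.$$
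This $w$ is deterministic and $\|w\|\prec1$. The third-order contribution is thus $O_\prec(n^{-1/2})$.

In a fourth derivative, only the three products of two second derivatives can exceed $O_\prec(n^{-3/2})$. Hence
$$\frac d{dt}Eh(x^t)=-\frac{t\vartheta^2K}{4V}Eh(x^t)+O_\prec(n^{-1/2}),\qquad K=\sum_{\alpha,\beta}\kappa(\alpha,\alpha,\beta,\beta)H_\alpha H_\beta.$$
The fourth cumulants of $(\varepsilon_{a0},\varepsilon_{a0},\varepsilon_{bl},\varepsilon_{bl})$ sum over $l$ to $(\Omega-2I_d)_{ab}$. The last assertion of Lemma A.3 therefore gives
$$K/4=\operatorname{tr}\{(\Omega-2I_d)\Upsilon\}+O_\prec(n^{-1/2}),\qquad \Upsilon_{ab}=\frac14\sum_kH_{a,k}H_{b,k}.$$
Since $2\operatorname{tr}\Upsilon\le V$, the ratio $(V+K/4)/V$ is bounded away from zero and infinity. Solving the differential equation gives
$$Eh(\tilde\varepsilon)=\exp\{-\vartheta^2(V+K/4)/(2V)\}+o(1).$$
Thus $\{Z(\tilde\varepsilon)-EZ(g)\}/(V+K/4)^{1/2}\overset d\to N(0,1)$. The error in (A.6) is negligible on this scale.

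It remains to identify the constants. By Lemma A.2, $LR_n^\circ-\sqrt nZ(g)\prec1$. Each residual sum of squares is a ratio of Gram determinants. These are nonzero integer polynomials $f$ of degree $O(n)$, with Gaussian norm $1\le\|f\|_2\le e^{O(n^2)}$. The inequality of Carbery and Wright (2001),
$$\Pr(|f|\le r\|f\|_2)\le C(\deg f)\,r^{1/\deg f},$$
then gives $E(LR_n^\circ)^4\le n^C$. So $\|LR_n^\circ-\sqrt nZ(g)\|_2\le n^{o(1)}$. Using Bessel's inequality for $\Upsilon_n$, we conclude that
$$\mu_n=\sqrt nEZ(g)+O_\prec(1),\qquad \tau_n^2\sim nV,\qquad \Upsilon_n=n\Upsilon+o(nV).\qquad∎$$

*Proof of Theorem 3.2.* By Lemma A.2 and Proposition A.1, it suffices to expand $Es(g)$. Let $y=(Xe_o)_I$, $b=X_\Lambda'y$ and $\Delta=G^{-1}-1$. Then $s=\lambda+\|y\|^2-b'Gb$, and
$$G=1-\Delta+\Delta^2-\Delta^3+\Delta^2G\Delta^2.$$

The quadratic form of $G$ increases when $J$ is enlarged. Apply Lemma B.2 with $J=[1,n/(2d)]$, so that its constants depend only on $d$. For $r=\Delta^2b$, this gives $r'Gr\le C\int|\hat r|^2\tilde w$. Each $\hat r(\theta)$ is a Gaussian polynomial of degree at most six. The Cauchy–Schwarz inequality and hypercontractivity give
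$$0\le Er'Gr\le C_dE\,b'\Delta^4b.$$

Ignoring $\lambda$, we have $b'\Delta^{k-2}b=\sum C_{oi_1}C_{i_1i_2}\cdots C_{i_{k-1}o}$. Here $i_r=(a_r,j_r)$, and $C_{ii'}$ is the centered sample second moment of columns $i$ and $i'$. Expand the expectation in joint cumulants of these $k$ factors. Every block has size at least two.

By Wick's formula, a block of $r$ factors has cumulant $O(n^{1-r})$. It vanishes unless a signed sum of the lag differences in the block is zero. With $m$ blocks, these constraints have rank $m-1$ if the signs are constant in each block, and rank $m$ otherwise. The first case contributes $O(\rho^{k-m})$ and the second $o(1)$. In particular, $k=5$ and $k=6$ contribute $O(\rho^3)$. The other cases are as follows.

* For $k=2$ the limit is $d\rho$.
* For $k=3$ there are two cyclic orders. One pairs equal columns at equal times and gives $d^2\rho^2$. The other forces $a_1=a_2=1$ and time offsets $O(p)$, and gives $\rho^2+O(\rho^3)$.
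* For $k=4$, the pairing $\{12\}\{34\}$ requires $j_2=0$ and is absent. The pairing $\{14\}\{23\}$ requires $i_1=i_3$ and gives $d^2\rho^2$. The pairing $\{13\}\{24\}$ requires $j_2=j_1+j_3$ and all $a_r=1$, and gives $\rho^2/2+O(\rho^3)$.

Therefore
$$Eb'Gb=d\rho-(d^2+1)\rho^2+(d^2+\tfrac12)\rho^2+O(\rho^3)+o(1).\qquad∎$$

*Proof of Corollary 3.1.* Theorem 3.2, applied to each subsample, gives
$$\frac{S_1}{n\sigma^2}=1-2d\rho+\frac{\rho^2}{2\gamma(1-\gamma)}+O(\rho^3)+o_p(1).$$
Both expansions of $F_n$ follow by substitution. For $d=1$, the leading terms of $W_n/q_n$ are $1+\rho/2$ at $\gamma=1/2$ and $1-5\rho/8$ at $\gamma=1/5$. The classical critical values for $F_n$ and $W_n/q_n$ tend to one. ∎

### A.5. Proofs for Section 4

*Proof of Theorem 4.1.* Moment inequalities for locally dependent sums apply to $\tilde\varepsilon$. They show that the sample means and autocovariances of $\varepsilon_t$ and its squares have errors $O_\prec(n^{-1/2})$. By Minkowski's inequality, so do the second moments involving $z_t$.

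The Gram matrix of the VAR($k_n$) therefore has eigenvalues bounded away from zero. The coefficient error has norm $O_\prec((k_n/n)^{1/2}+k_n^{-2})=O_\prec(n^{-2/5})$. Hence $\max_t\|\hat\varepsilon_t-\varepsilon_t\|\prec n^{-3/10}$, and
$$\hat\Omega-\Omega=O_\prec(k_nn^{-3/10})+o(1).$$
Since $\operatorname{tr}\Upsilon_n\le C\sigma_n^2(\Omega)$, Slutsky's theorem applies. ∎

*Proof of Theorem 4.2.* Apply Lemma A.2 and part 3 of Proposition A.1 separately to the two regressions. They give
$$S_0=n\sigma_0^2\bar s_0+O_\prec(\sqrt n),\qquad S_1=n\sigma^2\bar s_1+O_\prec(\sqrt n).$$
For $d_0=0$, the first is the usual bound for a sample variance. The constants $\bar s_0,\bar s_1$ do not depend on the process, and $\mu_n=n\log(\bar s_0/\bar s_1)+O_\prec(\sqrt n)$. This proves the expansion. The power statement follows from $\hat\Omega=O_p(1)$ and $\tau_n^2=n^{1+o(1)}$. ∎

## Appendix B. Proof of Proposition A.1

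In Sections B.1–B.3, $x=g^t$. We use the Gaussian inequality
$$E\|Y-EY\|^q\le C_qE\|\nabla Y\|_{HS}^q,\qquad q\ge2,\tag{B.1}$$
for smooth maps $Y$ with values in a Euclidean space (Pisier, 1986). We also use the integration by parts identity
$$\frac d{dt}EY(g^t)=-\frac12\sum_\alpha E(\partial^2_{x_\alpha}+\partial^2_{\bar x_\alpha})Y.\tag{B.2}$$
Rosenthal's inequality gives $\|\mathcal K\|\le C(1+\sup|\xi|)\prec1$, under both $g^t$ and $x^t$.

### B.1. A weighted bound for the Gram matrix

**Lemma B.1.** *Every moment of $w(\theta)=n^{-1}\operatorname{tr}G(\theta,\theta)$ is bounded uniformly in $n$, $t$ and $\theta$.*

*Proof.* Write $f_b=|\hat b|/\sqrt n$ and $\tau=e^{-T}$. Let $\mathcal E(\theta_0,T)$ be the event that there exist $b$ supported on the lags $J$, and $\theta'$ within $1/n$ of $\theta_0$, such that
$$f_b(\theta')=1,\qquad f_b(\cdot)\le1+n|\cdot-\theta'|,\qquad \|(Xb)_I\|\le\tau.$$
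We shall prove
$$\Pr\mathcal E(\theta_0,T)\le Ce^{-cT^2},\qquad 0\le T\le10\log n.\tag{B.3}$$

This suffices. If $w(\theta)>de^{2T}$, some $b$ has $f_b(\theta)>e^T\|(Xb)_I\|$. Let $\theta'$ maximize $f_b(\cdot)/(1+n|\cdot-\theta|)$, and normalize $f_b(\theta')=1$. Then $\mathcal E(\theta+j/n,T+\log(1+|j|))$ occurs for some $|j|\le\pi n$. Sum (B.3) over $j$, and use $w\le Cn^{10}$ to exclude larger $T$.

*Step 1: two cases.* We may assume that $T$ is large. Let $c_0>0$ be a small constant, chosen in Step 5. If $\sqrt t\ge e^{-c_0T}$, set $\mathbb F=\mathbb C$. Otherwise enlarge the event by replacing $T$ with $c_0T$, so that $\sqrt t\le\tau$, and set $\mathbb F=\mathbb R$. Let $\varkappa=\dim_{\mathbb R}\mathbb F$.

*Step 2: localization.* Put
$$\varpi(\theta)=\{1+n\min_\pm|\theta\pm\theta_0|\}^{-1},\qquad \mathcal A=\{\varpi\ge1/(C_1T)\}.$$
Multiply $\hat b$ by $\{k^{-1}\sum_{0\le j<k}e^{ij(\theta-\theta')}\}^r$, where $r=\lceil T\rceil+3$ and $k=[n_0/r]$. This multiplier is an average of modulated shifts, and its modulus is at most $\min\{1,Cr/(n|\theta-\theta'|)\}^r$.

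The new $b$ is supported on $J^+$ and satisfies $\|(Xb)_{I^-}\|\le\tau$. If $C_1$ is large, then also
$$\tfrac12\le\sup f_b\le CT,\qquad f_b\le\tau\varpi^2\ \text{ outside }\mathcal A.\tag{B.4}$$
The quantity $n\int(|\xi(g)|^2+|\xi(g^{\mathbb C})|^2)\varpi^2$ is the squared norm of a Gaussian vector, and it has bounded mean. At a cost of $Ce^{-cT^2}$ in probability, assume that it is at most $T^2$.

In the complex case put $X^\circ=X$. In the real case put $X^\circ=X(g)$, and replace $b$ by whichever of its real and imaginary parts satisfies (B.4). In both cases $b$ has entries in $\mathbb F$ and $\|(X^\circ b)_{I^-}\|\le CT^3\tau$.

*Step 3: $b$ is not small on a short arc only.* Put $\mathcal H=n\int\log_+(f_b/\tau)$. The trigonometric Remez inequality (Borwein and Erdélyi, 1995, Theorem 5.1.2) says the following. A real trigonometric polynomial of degree $N$ that is bounded by one outside a set of length $l\le\pi/2$ is bounded everywhere by $e^{4Nl}$.

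Applied to $e^Tf_b^2$, it shows that $f_b>e^{-T/2}$ on a set of measure at least $cT/n$. Hence $\mathcal H\ge cT^2$.

*Step 4: a net.* Let $N=|J^+|$, which we may take to be odd, and let $j_0$ be the centre of $J^+$. In the complex case put $\tilde b=\hat b$. In the real case put $\tilde b(\theta)=\sum_jb_j(\cos+\sin)((j-j_0)\theta)$. Then $|\tilde b|\le\sqrt2|\hat b|$. For every $\phi$, the samples
$$c_j=N^{-1/2}\tilde b(\theta_j),\qquad \theta_j=\phi+2\pi j/N,$$
are orthonormal coordinates for $b$ over $\mathbb F$.

By averaging, some $\phi\in[0,2\pi/N]$ satisfies $\sum_j\log_+(f_b(\theta_j)/\tau)\le N\mathcal H/n$. Round $\phi$ to a multiple of $\tau/n$. By Bernstein's inequality, the values of $f_b$ change by at most $CT\tau$. Only $O(T)$ nodes lie in $\mathcal A$, so the sum increases by at most $CT\log T$.

Define $b'$ by rounding the real coordinates of $c_j$ to $\tau\mathbb Z$ at nodes in $\mathcal A$, and setting the other $c_j$ to zero. Then $|c_j-c_j'|\le CT^2\tau\varpi(\theta_j)^2$. The interpolation kernel is bounded by $C(1+n|\theta-\theta_j|)^{-1}$, so
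$$f_{b-b'}\le CT^2\tau\varpi,\qquad \|(X^\circ b')_{I^-}\|\le CT^3\tau.\tag{B.5}$$

The vectors $m_j=c_j'/\tau\in\mathbb Z^{\varkappa d}$ satisfy $|m_j|\le e^{2T}$ and
$$\sum_j\log(1+|m_j|)\le N\mathcal H/n+CT\log T.$$
Also $\sum_{|m|\le e^{2T}}(1+|m|)^{-\varkappa d}\le CT$, and $\phi$ takes at most $Ce^T$ values. The vectors $b$ with $[\mathcal H]=h$ therefore give at most
$$\exp(\varkappa dNh/n+CT\log T)$$
vectors $b'$.

*Step 5: small ball probabilities.* An $\mathbb F$-Gaussian vector $Y$ with covariance $\Sigma$ and arbitrary mean satisfies
$$\Pr(\|Y\|\le r)\le e\,Ee^{-\varkappa\|Y\|^2/(2r^2)}\le e\det(1+\Sigma/r^2)^{-\varkappa/2}.$$
Fix $b'$, and condition on $g$ in the complex case. The covariance of $(X^\circ b')_{I^-}$ is Toeplitz, with symbol at least $e^{-2c_0T}f_{b'}^2$.

A Toeplitz determinant of order $N'$ with positive symbol $f$ is at least $\exp(N'\int\log f)$, by the Szegő–Kolmogorov prediction formula. Using the first bound in (B.5) on $\mathcal A$, we find that the second has probability at most
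$$\exp(-\varkappa|I^-|h/n+CT\log T+Cc_0T^2).$$
Now $|I^-|-dN\ge cn$. Choosing $c_0$ small and summing over $h\ge cT^2$ proves (B.3). ∎

**Lemma B.2.** *Let $\tilde w$ be the function of Lemma B.1 for $(I^-,J^+)$. For all finitely supported $\varphi$,*
$$\langle\varphi,G\varphi\rangle\le C\int|\hat\varphi|^2\tilde w.$$
*In particular $\|G\|\prec1$. If $M\le n^{1-\delta}$, then with overwhelming probability every $\psi$ supported on an interval of length $M$ satisfies*
$$\int|\hat\psi|^2(1+\tilde w)(1+|\xi|^2)\le C\|\psi\|^2.$$

*Proof.* Let $\tilde G$ belong to $(I^-,J^+)$. For $b$ supported on $J$ and $1\le j\le n_0$,
$$|\langle\varphi,b\rangle|^2=|\langle L^j\varphi,L^jb\rangle|^2\le\langle L^j\varphi,\tilde GL^j\varphi\rangle\,(\|(Xb)_I\|^2+\lambda\|b\|^2).$$
Average over $j$, and use
$$\sum_{j\in\mathbb Z}\langle L^j\varphi,\tilde GL^j\varphi\rangle=\int\hat\varphi^*\tilde G(\theta,\theta)\hat\varphi.$$
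This proves the first claim. Lemma B.1 gives $\sup\tilde w\prec1$, so $\|G\|\prec1$ for every design.

Divide the circle into $M$ equal arcs $A$, and put $Y_A=M\int_A(1+\tilde w)(1+|\xi|^2)$. Lemma B.1 gives $EY_A\le C$.

For a fixed function $F$ we have $\int F\tilde w=n^{-1}\operatorname{tr}(\tilde GT_F)$, where the Toeplitz matrix $T_F$ has Hilbert–Schmidt norm at most $C\sqrt n\|F\|_2$. The map from $x$ to the design matrix is $C$-Lipschitz in that norm. So the gradient of $\int F\tilde w$ is $O_\prec(n^{-1/2}\|F\|_2)$.

Take $F=M1_A(1+|\xi|^2)$, and bound the derivative through $\xi$ by Parseval's identity. This gives $\|\nabla Y_A\|\prec(M/n)^{1/2}$. By (B.1), $\max_AY_A\le C$ with overwhelming probability. Finally, the Sobolev and Bernstein inequalities give $\sum_A\sup_A|\hat\psi|^2\le CM\|\psi\|^2$. ∎

### B.2. Decay near the ends of the design

Fix $v=v_\theta^a$ and put
$$u=Rv,\qquad f=\mathcal Ku-v,\qquad h=U^*v=u-f.$$
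Here $u$ is supported on $\Lambda$, and $f$ vanishes on $\Lambda$.

Let $C_m$ be the set of indices $i$ such that exactly one of $i$ and $i+m$ lies in $\Lambda$. Shifts act within components. For $1\le m\le|J|/2$, the set $B_m=C_m\cup C_{-m}$ consists of $4(d+1)$ intervals of length $m$, one on each side of each end of $\Lambda$. Define
$$Q(m)=\sum_{i\in B_m}|h_i|^2,\qquad \bar Q(m)=\sup_{\theta,a}Q(m).$$
Since $\|U\|\prec1$, we have $\bar Q(m)\prec n$. Our goal is $\bar Q(1)\prec1$.

The operator $\nabla_m=1-e^{im\theta}L^{-m}$ annihilates $v$, so $\mathcal K\nabla_mu=\nabla_mf$. The vector $\zeta=P\nabla_mf+P^\perp\nabla_mu$ is supported on $C_m$, and $\|\zeta\|^2\le Q(m)$. By (A.1),
$$\nabla_mu=U\zeta,\qquad \nabla_mh=-\mathcal S\zeta\ \text{ outside }C_m.\tag{B.6}$$
Pairing the first identity with $v_{\theta'}^b$ gives the deterministic bound
$$|1-e^{im(\theta-\theta')}|\,\|R(\theta',\theta)\|\le C\bar Q(m).\tag{B.7}$$

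**Lemma B.3.** *For each $\delta>0$ there is $c>0$ such that $\bar Q(M)\prec n^{1-c}$ for $M\le n^{1-\delta}$.*

*Proof.* Write $\nabla_mu=(w_0,b)$ for the row and column parts, and put $\omega(m)=\|w_0\|^2+\lambda\|b\|^2$. Let $\Sigma$ be the diagonal operator equal to $1$ on rows and $-1$ on columns. Then
$$\omega(m)=\operatorname{Re}\langle\nabla_mu,\Sigma\mathcal K\nabla_mu\rangle=\operatorname{Re}\langle\nabla_m^*\nabla_mu,\Sigma f\rangle\le\sum_{|i-j|=m}|u_i||f_j|,$$
because $u$ and $f$ have disjoint supports. Hilbert's inequality, applied at each end, gives
$$\mathcal W(M):=\sum_{m=1}^M\frac{\omega(m)}m\le\pi Q(M).\tag{B.8}$$

We next show that, with overwhelming probability, for all $\theta$ and $a$,
$$Q(m)\le C\omega(m),\qquad m\le M_0=n^{1-\delta/2}.\tag{B.9}$$
On $C_m$, $|h|$ equals $|\nabla_mu|$ inside $\Lambda$ and $|\mathcal K\nabla_mu|$ outside. It is therefore enough to bound $b$, $Xb$ and $X^*w_0$ by $C\sqrt{\omega(m)}$ on intervals of length $m$.

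The vector $b$ is supported on $J^+$, and $w_0+Xb=0$ on $I^-$. Hence $\|(Xb)_{I^-}\|^2+\lambda\|b\|^2\le\omega(m)$. Apply Lemma B.2 to the design $(I^-,J^+)$, and write $\tilde w$ for the resulting weight. For a unit vector $\psi$ supported on such an interval,
$$|\langle\psi,b\rangle|^2\le C\omega(m)\int|\hat\psi|^2\tilde w,\qquad |\langle\psi,Xb\rangle|^2\le C\omega(m)\int|\hat\psi|^2|\xi|^2\tilde w,$$
$$|\langle\psi,X^*w_0\rangle|^2\le\omega(m)\int|\hat\psi|^2|\xi|^2.$$
All three integrals are at most $C$. The same argument applies to $C_{-m}$, and $\omega(-m)=\omega(m)$. This proves (B.9).

Since $Q$ is nondecreasing, (B.8) and (B.9) give
$$\mathcal W(M)\le\pi Q(M)\le C\{\mathcal W(2M)-\mathcal W(M)\},\qquad 2M\le M_0.$$
Thus $\mathcal W(M)\le\frac C{C+1}\mathcal W(2M)$. Iterating up to $M_0$ yields $Q(M)\le C(M/M_0)^cQ([M_0])$, which proves the lemma. ∎

### B.3. The proposition for Gaussian arrays

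For finitely supported $w,w'$ and a finite matrix $B$, summing the Fourier series in $k$ gives
$$\sum_\alpha|\langle w,E_\alpha^\pm w'\rangle|^2\le C\int|\hat w|^2|\hat w'|^2,\tag{B.10}$$
$$\Big|\sum_\alpha\langle w,E_\alpha^\pm BE_\alpha^\pm w'\rangle\Big|\le C\int|\hat w(\theta)|\,\|B(\theta,-\theta)\|\,|\hat w'(-\theta)|.\tag{B.11}$$
The two signs in (B.11) are equal. All supports below lie in $[-2n,2n]$, so the restriction $|k|\le4n$ omits no terms.

*Proof of part 2.* Fix $\delta>0$, and let $M$ be the largest power of two below $n^{1-\delta}$. Let $\varphi$ be a deterministic unit vector supported in $B_M$. Let $\Pi$ project onto a subset of $B_M$ disjoint from the support of $\varphi$. We claim that
$$\|\Pi\mathcal S\varphi\|\prec n^{-c'}\quad\text{for some }c'=c'(\delta)>0.\tag{B.12}$$

By definition, $\sum_{i\in B_M}|\widehat{Ue_i}(\theta)|^2\le C\bar Q(M)$. By (A.2), (B.10) and Lemma B.3,
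$$\|\nabla(\Pi\mathcal S\varphi)\|_{HS}^2\le Cn^{-1}\bar Q(M)\|U\varphi\|^2\prec n^{-c}.$$
So (B.1) controls the fluctuation of $\Pi\mathcal S\varphi$.

Its mean is zero at $t=1$, by (A.4). By (B.2) and (B.11), the derivative of the mean in $t$ is bounded by the expectation of
$$\sup_\psi\frac Cn\int|\widehat{U\psi}(\theta)|\,\|R(\theta,-\theta)\|\,|\widehat{U\varphi}(-\theta)|,$$
where $\psi$ ranges over unit vectors supported in $B_M$. Put $M'=[n^{1-c/2}]$ and split the integral.

* Where $|2\theta|\le2/M'$, use $|\widehat{U\psi}|\le C\bar Q(M)^{1/2}$ and $\|R(\theta,-\theta)\|\prec n$. The contribution is $O_\prec((\bar Q(M)/M')^{1/2})$.
* Elsewhere some $m\le M'$ has $|1-e^{2im\theta}|\ge1$. By (B.7), the contribution is $O_\prec(\bar Q(M')/n)$.

By Lemma B.3, both are bounded by negative powers of $n$. This proves (B.12).

Let $h^*$ be the supremum of $|h_i|$ over $i\in B_M$, $\theta$ and $a$. Then $\bar Q(m)\le Cm(h^*)^2$ for $m\le M$. Subdivide each interval of $B_M$ dyadically, and let $\operatorname{av}(A)$ be the average of $e^{ij\theta}h_j$ over $j\in A$.

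Suppose that $A$ and $A+m$ are the two halves of a dyadic interval. Then $A$ is disjoint from $C_m$. Use (B.6), and (B.12) with $\varphi_j=m^{-1/2}e^{-ij\theta}1_A(j)$. Simultaneously for all $A$ and $\theta$,
$$|\operatorname{av}(A)-\operatorname{av}(A+m)|=m^{-1/2}|\langle\mathcal S\varphi,\zeta\rangle|\prec n^{-c'}h^*.$$
Telescoping from length one to length $M$ gives
$$h^*\le(\bar Q(M)/M)^{1/2}+O_\prec(n^{-c'})\,h^*.$$
Hence $h^*\prec n^{\delta/2}$. Since $\delta$ is arbitrary, $\bar Q(1)\prec1$. Part 2 follows from (B.7) with $m=1$ and from $\|R(\theta,\theta')\|\le Cn\|R\|$. ∎

*Proof of parts 3 and 4.* We now have (A.3). By (A.2) and (B.10), every chain has gradient $O_\prec(n^{-1/2})$, so (B.1) gives concentration at that rate. By (B.2) and (B.11), the derivative of its mean in $t$ is $O_\prec(n^{-1}\int \mathsf k(2\theta))=O_\prec(n^{-1})$. This proves part 3.

The entries in part 4 are odd functions of $x$, so they have mean zero. The gradient bound still holds, because $\|\sum w_\alpha E_\alpha Ue_i\|\le C\sup|\widehat{Ue_i}|\prec1$. ∎

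### B.4. Dependent arrays

*Proof of part 1 for $x^t$.* Fix $\delta<1/10$ and an integer $q$. Let $\mathcal G=(X_\Lambda'X_\Lambda+n^{-2\delta})^{-1}$ and $h=\operatorname{tr}\mathcal G^q$. For a derivative of order $r=1,2$,
$$\|\mathcal G^{1/2}\partial^r(X_\Lambda'X_\Lambda)\mathcal G^{1/2}\|\le2n^{r(\delta-1/2)}.$$
Hölder's inequality for traces gives $|\partial^rh|\le C_qn^{r(\delta-1/2)}h$ for $r\le3$. In particular, with overwhelming probability, $h$ at any neighbour is at most $2h(x^t)$.

Lemma A.1 with $r=3$ now gives $|\frac d{dt}Eh|\le Eh+1$ for large $n$. Since $Eh(g)\prec n$, we obtain $Eh(x^t)\le n^2$. By Markov's inequality, the smallest eigenvalue of $X_\Lambda'X_\Lambda$ is below $n^{-2\delta}$ with probability at most $2^qn^{2-2\delta q}$. As $\delta$ and $q$ are arbitrary, $\|G\|\prec1$. ∎

**Lemma B.4.** *Let $f_1,\dots,f_N$, with $N\le n^C$, be real functions with polynomially bounded derivatives, and put $F=1+\max_j|f_j|$. Suppose that, uniformly in $t$, $\|\nabla f_j(x^t)\|\prec F(x^t)$. Suppose also that at all neighbours of $x^t$, the derivatives of order $r=1,2,3$ are $O_\prec(n^{-(r-1)/2})$. If $F(g)\prec1$, then $F(x^t)\prec1$.*

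*Proof.* Put $h=\sum_j(1+f_j^2)^q$. At a neighbour, $f_j$ changes by $O_\prec(1)$ and $\partial_\alpha f_j$ by $O_\prec(n^{-1/2})$. The chain rule and the Cauchy–Schwarz and Hölder inequalities give
$$\sum_k[h]_{3,k}\prec F^2\sum_j(1+|f_j|)^{2q-3}\le C_qN^{3/(2q)}h^{1-1/(2q)}.$$
Lemma A.1 with $r=3$ then bounds the derivative of $(Eh)^{1/(2q)}$ by $n^\delta N^{3/(2q)}$. Take $q$ large and $\delta$ small, and apply Markov's inequality. ∎

*Proof of parts 2–4 for $x^t$.* By part 1, $\|R\|+\|U\|\prec1$ at $x^t$ and at all its neighbours.

Apply Lemma B.4 to the real and imaginary parts of $\langle Ue_i,v_\theta^a\rangle$, for $i\in B_1$ and $\theta$ in a grid of $n^2$ points. Since $\|Rv_\theta^a\|\prec\sqrt n$, (A.2) gives the required derivative bounds. By (B.10), the gradient is at most
$$Cn^{-1/2}\sup|\widehat{Ue_i}|\,\|Rv_\theta^a\|\prec F.$$
Hence $\bar Q(1)\prec1$ at $x^t$, and also at its neighbours. By (B.7), part 2 and (A.3) hold at all these points.

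Finally, apply Lemma B.4 to $\sqrt n$ times a chain centered at its mean under $g^{\mathbb C}$, and to $\sqrt n$ times an entry in part 4. By (A.2), (A.3) and (B.10), their gradients are $O_\prec(1)$ and their derivatives of order $r$ are $O_\prec(n^{-(r-1)/2})$. Section B.3 supplies the bound at $g$. This proves parts 3 and 4. ∎
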